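\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\langle h\rangle}

\begin{document}

\title[Diagrammatic unknotting in Seifert manifolds]{Diagrammatic unknotting of knots and links in Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knot diagrams in $\R^3$ and in $\R P^3$ can always be unknotted by crossing changes. This paper determines the closed orientable Seifert manifolds in which the same is true for null-homotopic knots: they are exactly those with a foliation transverse to the fibers. For circle bundles the condition is the Milnor--Wood inequality. For rational homology spheres fibered over $S^2$ it says that the manifold is not an L-space. Descending diagrams are also constructed in twisted and untwisted line bundles over surfaces.
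\end{abstract}
\maketitle

\section{Introduction}

A null-homotopic knot in a 3-manifold can be made trivial by letting it pass through itself. If the manifold is fibered by lines or circles, one can ask for much more, namely that the projection of the knot stay fixed during the process. This is unknotting by crossing changes on a given diagram. In $\R^3$ it is achieved by making the diagram descending. Mroczkowski \cite{Mr} found the corresponding construction in $\R P^3$, which after removal of a point is a line bundle over $\R P^2$.

Links in any Seifert manifold have diagrams \cite{Tu,GM}. The main result of this paper says when these diagrams can be unknotted. A foliation by surfaces is \emph{horizontal} if it is transverse to the fibers. A knot in $M$ is \emph{slice} if it bounds a smoothly embedded disk in $M\times[0,1]$.

\begin{theorem}\label{main}
For a Seifert fibration of a closed orientable 3-manifold $M$, the following are equivalent.
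\begin{enumerate}
\item[(a)] Every diagram of a link with null-homotopic components can be turned into a diagram of the unlink by crossing changes.
\item[(b)] Every diagram of a null-homotopic knot can be turned into a diagram of the unknot by crossing changes.
\item[(c)] Every diagram of a null-homotopic knot can be turned into a diagram of a slice knot by crossing changes.
\item[(d)] $M$ has a horizontal foliation.
\end{enumerate}
\end{theorem}

Condition (d) is decided by the Seifert invariants, and it does not depend on the regularity required of the foliation \cite{EHN,JN,Na}. For circle bundles it is the Milnor--Wood inequality \cite{Mi,Wo}. For rational homology spheres fibered over $S^2$ it fails exactly for the L-spaces of Heegaard Floer theory \cite{LS}. So both notions have an elementary description in terms of knot diagrams.

\begin{corollary}
In an oriented circle bundle with Euler number $e$ over a closed oriented surface of genus $g$, all diagrams of null-homotopic knots can be unknotted if and only if $|e|\le\max(0,2g-2)$.

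A rational homology sphere Seifert fibered over $S^2$ is an L-space if and only if some diagram of a null-homotopic knot in it cannot be unknotted.
\end{corollary}

The implication from (d) to (a) rests on a result about line bundles. We prove it for arbitrary homotopy classes, which carries the main theorem of \cite{Mr} over to the other surfaces. A closed curve is \emph{one-sided} if it reverses the orientation of the surface.

\begin{theorem}\label{line}
Let $M\to F$ be a line bundle with orientable total space over a surface. Fix a homotopy class of oriented links with numbered components, $q$ of which have one-sided projections. If $F=\R P^2$, assume $q=0$. There is a list of at most $q!$ links such that every diagram in the class can be turned into a diagram of one of them by crossing changes.

The list has a single member, unless two one-sided components are homotopic to powers $c^k,c^l$ of one loop with $|k|\ne|l|$. In particular it has a single member for knots, and for all links if $F$ is orientable. If all components are null-homotopic, this member is the unlink.
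\end{theorem}

The closest earlier result besides \cite{Mr} is due to Smythe \cite{Sm}, who unknotted null-homotopic knots in $F\times\R$ by ordering $\pi_1F$; see also \cite[Section 4.5]{CR}. Nikonov \cite{Ni} used orderings to lift flat knots on an oriented surface to knots. For orientable $F$, Theorem \ref{line} overlaps with these works, and its proof develops Smythe's idea.

The main point of the paper is the implication from (c) to (d) for aspherical $M$. The difficulty is that a disk bounded by a knot need not be transverse to the fibers. We test (c) on knots lying over large round circles in the universal cover of the base. Their lifts contain no Hopf links and no Borromean rings. This gives a relation ``below'' on $\pi_1M$, which is transitive on triples whose centers lie on a common circle. In the hyperbolic plane most triples are not of this kind. We therefore use the relation to build a family of punctured strips, and obtain a transitive relation from the Nielsen--Thurston ordering of arcs \cite{SW}. A different connection between the Milnor--Wood inequality and projections of disks appears in \cite{PST}.

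\section{Knot and link diagrams in fibered manifolds}

\subsection{Diagrams and crossing changes}
Surfaces and 3-manifolds are connected and have no boundary unless it is said otherwise. Let $M$ be orientable, and let $p:M\to B$ be a line bundle or a Seifert fibration. A link $L:S\to M$ is \emph{generic} if it misses the exceptional fibers and its \emph{shadow} $p\circ L$ is an immersion whose only multiple points are transverse double points. A homotopy $L_t$ is \emph{vertical} if $p\circ L_t$ does not depend on $t$. A \emph{diagram} is a generic link up to vertical isotopy.

After a small perturbation, a vertical homotopy is an isotopy except at finitely many moments, when two branches pass through each other over a double point. These events are the \emph{crossing changes}. Thus two diagrams are related by crossing changes exactly when they are vertically homotopic. In a line bundle these are the usual notions. When the fibers are circles, two branches may pass through each other any number of times in either direction.

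\subsection{Seifert manifolds}\label{seifert}
We recall some standard facts \cite{Sc}. Let $M$ be a closed orientable Seifert manifold and $\pi=\pi_1M$. If $\pi$ is finite, the fibration lifts to a Seifert fibration of $S^3$. Otherwise the universal cover is $\widetilde M=X\times\R$, where $X$ is the round sphere, the Euclidean plane or the hyperbolic plane, and $\pi$ acts by
\[
g(x,z)=(gx,\;w(g)z+\beta_g(x)).
\]
Here $w:\pi\to\{\pm1\}$ is a homomorphism and the functions $\beta_g$ are smooth. The kernel of the action on $X$ is generated by $h(x,z)=(x,z+1)$, and $ghg^{-1}=h^{w(g)}$. The group $\pi/\hh$ is a discrete cocompact group of isometries of $X$ without reflections. We write $\sigma_g:X\to\R$ for the function whose graph is $g(X\times\{0\})$.

Our foliations have smooth leaves and continuous tangent planes. Since the fibers are compact, the leaves of a horizontal foliation cover the base orbifold \cite{EHN}. If such a foliation exists, then $\pi$ is infinite and the lifted leaves are graphs of functions $X\to\R$.

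\subsection{Ordered sets and cocycles}
Let $G$ be a group with a homomorphism $w:G\to\{\pm1\}$. An \emph{ordered $G$-set} is a linearly ordered set with an action of $G$ in which $g$ preserves the order if $w(g)=1$ and reverses it if $w(g)=-1$. A \emph{cocycle} is a map $u:G\to\Z$ with $u(ab)=u(a)+w(a)u(b)$. It makes $\Z$ an ordered $G$-set by $g\cdot n=u(g)+w(g)n$, and the zero set of $u$ is the stabilizer of $0$.

\section{Descending diagrams in the annulus and the M\"obius band}

Let $\tau(x,y,z)=(x+1,\epsilon y,\epsilon z)$. The quotient $\R^3/\tau$ is a line bundle, with fiber coordinate $z$, over the annulus if $\epsilon=1$ and over the M\"obius band if $\epsilon=-1$. The \emph{degree} of a closed curve is its class in $\langle\tau\rangle=\Z$.

\begin{lemma}\label{models}
Over the annulus, every knot diagram of degree $k$ can be turned by crossing changes into a diagram of a knot depending only on $k$.

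Over the M\"obius band, every link diagram with components of odd degrees $k_1,\dots,k_q$ can be turned into a diagram of one of at most $q!$ links depending only on the degrees. One link suffices if all $|k_i|$ are equal.
\end{lemma}

\begin{proof}
After an isotopy we may take the shadow polygonal and in general position with respect to the coordinates. We allow vertical segments away from crossings; tilting them slightly gives a generic link.

For the annulus, start at the unique point where $y$ is largest, and lift the shadow to a path $\alpha:[0,1]\to\R^2$. Then
\[
\alpha(1)=\tau^k\alpha(0),\qquad y(\alpha(t))<y(\alpha(0))\quad(0<t<1).
\]
Give $\alpha(t)$ the height $1-t$ and close the curve with a vertical segment. This produces an embedded curve in $\R^3/\tau$ for every polygonal path satisfying the two conditions. Such paths form a convex set, so all the resulting knots are isotopic.

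For the M\"obius band, let $r_i$ be the maximum of $|y|$ on the $i$-th component. We may assume that it is attained at a single point, which is not a crossing, and that the $r_i$ are distinct. Let $\delta>0$ be smaller than their differences. Run along the $i$-th component in the direction in which its degree is $k=|k_i|$, and lift it to a path $\alpha$ from a point with $y=r_i$ to the image of that point under $\tau^k$. Give $\alpha(t)$ the height $r_i+\delta(1-t)$. Close the curve by descending vertically over $\alpha(1)$ to the height $-r_i-\delta$.

The result is embedded in $\R^3/\tau$. Indeed, on the nonvertical part $|z|$ determines $t$, and $|y|=r_i$ only on the vertical part. The curve lies in the shell $r_i\le\max(|y|,|z|)\le r_i+\delta$, and these shells are disjoint. All of this remains true while we move $\alpha$ linearly to a straight segment.

Now let $\delta$ decrease to $0$. The curve stays embedded, because $y$ is strictly monotone along the segment. It ends on the torus $\max(|y|,|z|)=r_i$, where it makes half a turn about the $x$-axis while $x$ increases by $k$. So the link depends only on the degrees and on the order of the $r_i$.

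If all $|k_i|$ are equal, the components have the same slope on their tori. We can then make their radial projections disjoint and reorder the tori at will.
\end{proof}

\section{Unlinking link diagrams in line bundles}

Let $M\to F$ be as in Theorem \ref{line}, let $G=\pi_1F$, and let $w$ be the orientation character. Then $M=(\widetilde F\times\R)/G$, where $g(x,z)=(gx,w(g)z)$.

\subsection{Data for descending diagrams: ordered coverings}
The first lemma is a twisted form of the relative convexity of maximal cyclic subgroups \cite{ADS}.

\begin{lemma}\label{cosets}
Every $c\in G$ lies in a cyclic subgroup $C$ such that $G/C$ can be made an ordered $G$-set. If $c=1$, one can take $C=1$.
\end{lemma}

\begin{proof}
A subgroup $H$ of $G$ is the fundamental group of a covering surface. So it is free, or it has the standard presentation of a closed surface group. In both cases a cocycle on $H$ can take arbitrary values on the generators, since cocycles vanish on commutators of elements with $w=1$ and on squares of elements with $w=-1$. Hence a nontrivial $H$ has a nonzero cocycle, and a noncyclic $H$ containing $c$ has a nonzero cocycle vanishing on $c$.

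Define subgroups $H_\nu\ni c$ by transfinite induction. Put $H_0=G$, let $H_{\nu+1}$ be the zero set of a nonzero cocycle on $H_\nu$ vanishing on $c$, and take intersections at limit ordinals. The chain ends at a cyclic group $C$, which is trivial if $c=1$.

The set $H_\nu/H_{\nu+1}$ is an orbit in $\Z$, so it is an ordered $H_\nu$-set. Use multiplication by $a$ to transport its order to the cosets of $H_{\nu+1}$ in $aH_\nu$, reversing it if $w(a)=-1$. The result depends only on $aH_\nu$. Compare two cosets of $C$ at the first stage at which they separate. This lexicographic order has the required property.
\end{proof}

\begin{lemma}\label{data}
Given $c_1,\dots,c_n\in G$, there are an ordered $G$-set $Y$ and points $y_i\in Y$ whose stabilizers are cyclic and contain $c_i$, with the following properties. If $w(c_i)=1$, then the stabilizer of $y_i$ lies in $\ker w$, and $y_j\notin Gy_i$ for $j\ne i$. If $c_i=1$, the stabilizer is trivial.
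\end{lemma}

\begin{proof}
For each $i$ with $w(c_i)=-1$, take $G/C_i$ from Lemma \ref{cosets}. Enlarge it to an ordered $G$-set $Y_i$ by inserting a point for each decomposition into a lower and an upper part. Every $g$ with $w(g)=-1$ fixes a point of $Y_i$: if it fixes no coset, it fixes the decomposition with lower part $\{y:y<gy\}$. Start with the lexicographic product of the $Y_i$. In it, $c_i$ fixes a point $y_i$ whose $i$-th coordinate is the coset $C_i$. The stabilizer of $y_i$ lies in $C_i$.

Now take the indices with $w(c_i)=1$ one at a time. Apply Lemma \ref{cosets} to $c_i$ in the surface group $G_0=\ker w$, obtaining $C_i$. Add a new orbit $G/C_i$, with $y_i=C_i$. Put $G_0/C_i$ above everything constructed so far. If $G\ne G_0$, put its translate by an element outside $G_0$ below everything, in the reversed order.
\end{proof}

\subsection{Layered links}
Let $c_1,\dots,c_n$ represent the components of the given homotopy class. Take $Y$ from Lemma \ref{data}, keeping only the orbits of the $y_i$. Consider the possibly disconnected covering $F_Y=(\widetilde F\times Y)/G$ of $F$, and the induced line bundle $M_Y\to F_Y$.

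Let $L'$ be a link in $M_Y$ whose shadow projects to a generic shadow in $F$. We define a diagram $\Lambda(L')$ on the latter. If a crossing comes from a crossing of $L'$, it is kept as in $L'$. Otherwise its branches come from two points $[x,y]$ and $[x,y']$ with $y<y'$, and we put the first below the second in the fiber $\{x\}\times\R$. The rule does not depend on the lift $x$, because $Y$ is an ordered $G$-set.

The next lemma uses the principle that ordered coverings embed in line bundles. It goes back to Farrell \cite{Fa}, and it also underlies the stackings of \cite{LW}.

\begin{lemma}\label{layer}
If $L'$ and $L''$ are isotopic, so are $\Lambda(L')$ and $\Lambda(L'')$. If $L'$ bounds disjoint disks, so does $\Lambda(L')$.
\end{lemma}

\begin{proof}
The isotopy, or the union of the disks, lies over a relatively compact open set $U\subset F_Y$. Take a smooth compactly supported $\varphi\ge0$ on $F_Y$ that equals $1$ on $U$, and put
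\[
s(x,y)=\sum_{y'<y}\varphi[x,y']-\sum_{y'>y}\varphi[x,y'].
\]
The sums are locally finite in $x$, and $s(gx,gy)=w(g)s(x,y)$. If $y<y'$ and both $[x,y]$ and $[x,y']$ lie in $U$, then $s(x,y')-s(x,y)\ge2$. Therefore
\[
[x,y,z]\mapsto[x,\;s(x,y)+\tanh z]
\]
embeds the part of $M_Y$ over $U$ in $M$. It sends $L'$ and $L''$ to links with diagrams $\Lambda(L')$ and $\Lambda(L'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Fix a collection of loops in $F$ in the given class. Lift its $i$-th component to a loop in $F_Y$, using the point $y_i$ fixed by $c_i$. By homotopy lifting, every shadow in the class has a lift homotopic to this fixed one.

A component of $F_Y$ that carries a two-sided curve carries no other curve, and it is a plane, a sphere or an annulus. The remaining components are M\"obius bands, and they carry only curves of odd degree. Choose the crossings of the lifted shadow by Lemma \ref{models} on the annuli and M\"obius bands. On a plane, or on a sphere with a point removed, take a classical descending diagram.

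The resulting link $L'$ in $M_Y$ has one of at most $q!$ isotopy types. It has a single possible type unless some M\"obius band carries curves of different absolute degrees. If all $c_i$ are trivial, it consists of unknots in different components of $M_Y$. The diagram $\Lambda(L')$ has the given shadow, so Lemma \ref{layer} completes the proof.
\end{proof}

\section{Unlinking link diagrams in foliated Seifert manifolds}\label{suff}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem \ref{main} are clear.

\begin{proof}[Proof that (d) implies (a)]
Let $\widetilde F\subset\widetilde M$ be a lifted leaf of a horizontal foliation, and let $H\subset\pi$ be its stabilizer. Since $\widetilde F$ is a graph over $X$, the covering $N=\widetilde M/H$ of $M$ is a line bundle with zero section $F=\widetilde F/H$. Its fibers cover the fibers of $M$. The covering map $N\to M$ is injective on $F$, and hence on a neighborhood of any compact subset of $F$.

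Let $L$ be a generic link in $M$ with null-homotopic components. Lift each component to $\widetilde M$ and project it to $N$. This gives a generic link in $N$ with null-homotopic components. By Theorem \ref{line}, it is vertically homotopic to a link bounding disjoint disks. Continue the homotopy by shrinking the fibers of $N$ towards $F$, until the disks lie in a set on which $N\to M$ is injective. The image of the whole homotopy in $M$ is a vertical homotopy from $L$ to an unlink.
\end{proof}

\section{From unknotting to foliations}\label{nec}

In this section $X$ is the Euclidean or the hyperbolic plane, with distance $d$. We assume (c) and prove (d). Fix a point $o\in X$ whose stabilizer in $\pi$ is $\hh$.

\subsection{Comparisons}
Let $A\subset\pi$ satisfy $hA=A$. A linear order on $A$ is \emph{periodic} if left multiplication by $h$ preserves it and, for any $a,b\in A$, we have $h^{-n}a<b<h^na$ for all large $n$. In particular $a<ha$. For such an order put
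\[
\lambda(a,b)=\tfrac12\bigl(\max\{n:h^na\le b\}+\min\{n:b\le h^na\}\bigr).
\]
This number is nondecreasing in $b$, vanishes for $b=a$, and is positive exactly when $a<b$. Moreover
\begin{equation}\label{lam}
\begin{gathered}
\lambda(a,hb)=\lambda(a,b)+1,\qquad \lambda(ha,b)=\lambda(a,b)-1,\\
|\lambda(a,b)+\lambda(b,c)-\lambda(a,c)|\le1.
\end{gathered}
\end{equation}
The inequality holds because the maximum is superadditive, the minimum is subadditive, and the minimum exceeds the maximum by $0$ or $1$.

\begin{definition}
A \emph{comparison of range $\rho$} is a relation $<$ on the pairs $a,b\in\pi$ with $d(ao,bo)\le\rho$ such that:
\begin{enumerate}
\item it is a periodic order on $\hh a\cup\hh b$ for each such pair;
\item left multiplication by $g$ preserves it if $w(g)=1$ and reverses it if $w(g)=-1$.
\end{enumerate}
It is \emph{transitive} on a set if no three elements of the set satisfy $a<b<c<a$. If no set is named, all of $\pi$ is meant.
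\end{definition}

For a comparison, $\lambda(a,b)$ is defined whenever $d(ao,bo)\le\rho$. Since $ghg^{-1}=h^{w(g)}$,
\begin{equation}\label{inv}
\lambda(ga,gb)=w(g)\lambda(a,b).
\end{equation}

\subsection{Circular diagrams}
For $x\in X$ and $t\ge0$, put $A(x,t)=\{a\in\pi:d(x,ao)=t\}$.

\begin{lemma}\label{circles}
For all but countably many $R>0$, there is a comparison of range $2R$ that is transitive on every set $A(x,t)$ with $t\le R$.
\end{lemma}

\begin{proof}
Let $O_a$ be the circle of radius $R$ about $ao$. For all but countably many $R$, distinct circles of this family are never tangent, no three distinct ones share a point, and none passes through a point lying over a cone point of the base. Then $O_1$ projects to a generic shadow. The graph in $\widetilde M$ of a generic function on $O_1$ projects to a generic null-homotopic knot in $M$.

By (c), this knot is vertically homotopic to a slice knot. Lifting the homotopy, we obtain a graph $K$ over $O_1$ whose image in $M$ is slice. The slice disk lifts to disjoint disks in $\widetilde M\times[0,1]$ bounded by the curves $aK$, $a\in\pi$. Thus any finitely many of these curves form a slice link in $\widetilde M\cong\R^3$. No two of them form a Hopf link, and no three form the Borromean rings, because linking numbers and triple linking numbers are concordance invariants \cite{Ca}.

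Let $a\ne b$ and $d(ao,bo)\le2R$. If $ao=bo$, then $bK$ is a vertical translate of $aK$. Otherwise $O_a$ and $O_b$ cross at exactly two points. The same curve is lower at both, since $aK\cup bK$ is not a Hopf link. In either case, write $a<b$ if $aK$ is below $bK$ over $O_a\cap O_b$. This is a comparison.

Suppose that $a,b,c\in A(x,t)$ and $a<b<c<a$. The circles $O_a,O_b,O_c$ have no common point, since the heights over it would be cyclically increasing. So their centers are distinct, and $t<R$.

The two points of $O_a\cap O_b$ lie on the bisector of $ao$ and $bo$. They are on opposite sides of $x$, because $t<R$. The bisector of $ao$ and $co$ is a different geodesic through $x$, so it separates these two points. Hence one of them is inside $O_c$ and the other is outside. The same holds for the other two pairs, so the three circles form the standard Venn diagram. Along each circle the crossings with the other two alternate. The relations $a<b<c<a$ then make this the alternating diagram of the Borromean rings, a contradiction.
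\end{proof}

\subsection{Disjoint cones}
Fix $R>2$ and a comparison as in Lemma \ref{circles}. Let $D_a$ be the open disk of radius $R$ about $ao$, and put
\[
r_a(x)=\sqrt{1+d(x,ao)^2}.
\]
This function is smooth and 1-Lipschitz on $X$.

\begin{lemma}\label{cones}
There are smooth functions $z_a:D_a\to\R$, $a\in\pi$, such that $g$ takes the graph of $z_a$ to the graph of $z_{ga}$, and $z_a(x)\ne z_{a'}(x)$ whenever $a\ne a'$ and $r_a(x)=r_{a'}(x)$.
\end{lemma}

\begin{proof}
The orbit of $o$ is discrete. So each $(x',t')\in X\times[0,R]$ has a neighborhood and a number $\varepsilon>0$ such that, for $(x,t)$ in the neighborhood, $|r_b(x)-\sqrt{1+t^2}|<\varepsilon$ implies $b\in A(x',t')$. By cocompactness there is a single $\varepsilon>0$ such that, for all $a$ and all $x\in D_a$, the set
\[
\{b\in\pi:|r_b(x)-r_a(x)|<\varepsilon\}
\]
is contained in some $A(x',t')$ with $t'\le R$. On each such set the comparison is a periodic order.

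Take a smooth function $\varphi\ge0$ supported in $(-\varepsilon,\varepsilon)$, with $\varphi(0)>0$. Put
\[
z_a(x)=\frac{\sum_b\varphi\bigl(r_b(x)-r_a(x)\bigr)\,\bigl(\sigma_b(x)+\lambda(b,a)\bigr)}{\sum_b\varphi\bigl(r_b(x)-r_a(x)\bigr)},
\]
where $b$ runs over representatives of $\pi/\hh$. The sums are locally finite, and $\lambda(b,a)$ is defined whenever its weight is nonzero. By \eqref{lam}, the terms do not depend on the representatives. Equivariance follows from \eqref{inv}, since $\pi$ acts affinely on the fibers.

Suppose that $r_a(x)=r_{a'}(x)$ and $a<a'$. The formulas for $z_a(x)$ and $z_{a'}(x)$ have the same weights. Every $b$ with nonzero weight lies, together with $a$ and $a'$, in one periodically ordered set. Hence $\lambda(b,a)\le\lambda(b,a')$, with strict inequality for $b\in\hh a$. Therefore $z_a(x)<z_{a'}(x)$.
\end{proof}

Consider $E=X\times\R\times[0,R)$ with coordinates $(x,z,r)$. The group $\pi$ acts on $E$, leaving $r$ unchanged. The \emph{cones}
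\[
P_a=\{(x,z_a(x),r_a(x)):r_a(x)<R\}
\]
form a locally finite family of disjoint smooth surfaces, closed in $E$ and permuted by $\pi$. They lie in the region $r\ge1$. The fiber of $E$ over $x\in X$ is a strip. Removing its intersections with the cones gives a punctured strip $\Sigma_x$. The boundary of $\Sigma_x$ is the line $r=0$, which we direct by $z$.

Choose a smooth $\pi$-invariant connection on $E\to X$ that is tangent to the cones and to the boundary, and such that $|dr(\tilde v)|\le|v|$ for the lift $\tilde v$ of each vector $v$. To construct it, use near a point of $P_a$ the tangent planes of the translates of $P_a$ in the $(z,r)$ directions. Away from the cones, use the planes tangent to $X$. The conditions are convex, so a partition of unity on $E/\pi=M\times[0,R)$ glues these choices.

Parallel transport along a path of length $s$ is defined on the part $r<R-s$ of the strip. Indeed, $r$ changes by at most $s$, and the $z$ direction is compact modulo $h$. The transport is an embedding that commutes with $h$. It takes punctures to punctures, and other points to other points.

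\subsection{Ordering arcs}
We recall the Nielsen--Thurston order \cite{SW} in the form we need. Let $\Sigma$ be a punctured strip with directed boundary line $\ell$. An \emph{arc} is a path with both ends on $\ell$, up to homotopy through such paths. Fix a lift $\tilde\ell$ of $\ell$ to the universal cover $\widetilde\Sigma$. Lifting arcs from $\tilde\ell$ identifies the nontrivial arcs with the other boundary lines of $\widetilde\Sigma$.

For distinct nontrivial arcs, write $\alpha\prec\beta$ if $\tilde\ell$ can be joined to their boundary lines by disjoint paths, with the path for $\alpha$ starting earlier on $\tilde\ell$. The surface $\widetilde\Sigma$ is homeomorphic to a closed disk with a closed subset of the boundary removed, and $\prec$ records the order of the boundary lines along the circle. So it is a linear order. It is reversed when the direction of $\ell$ is reversed.

\begin{lemma}\label{arcs}
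There is a transitive comparison of range $R-2$.
\end{lemma}

\begin{proof}
In the strip over $o$, the cone $P_1$ gives a puncture at the level $r=1$, and there is no puncture at a lower level. Choose an embedded path $\mu_1$ that cuts off from the strip a half-disk lying in $r<2$ and containing this puncture only. Put $\mu_a=a\mu_1\subset\Sigma_{ao}$.

For $d(x,ao)\le R-2$, let $\mu_a(x)\subset\Sigma_x$ be the transport of $\mu_a$ along the geodesic from $ao$ to $x$. It depends continuously on $x$, and it cuts off a half-disk containing only the puncture given by $P_a$. So the arcs $\mu_a(x)$ are nontrivial, and they are distinct for distinct $a$. Also $g\mu_a(x)=\mu_{ga}(gx)$.

We claim that the condition $\mu_a(x)\prec\mu_b(x)$ is open in $x$. Take two disjoint paths in $\widetilde\Sigma_x$ that witness it. Their projections and the two arcs lie in $\Sigma'=\Sigma_x\cap\{r\le t\}$ for some $t<R$ that is not the level of a puncture. For $x'$ near $x$, the transport $T$ along the geodesic from $x$ to $x'$ embeds $\Sigma'$ in $\Sigma_{x'}$. Both $\Sigma'\subset\Sigma_x$ and $T\Sigma'\subset\Sigma_{x'}$ are cut off by properly embedded lines, so both inclusions are $\pi_1$-injective by van Kampen's theorem. Hence the two paths lie in a copy of the universal cover of $\Sigma'$, and $T$ embeds this cover in $\widetilde\Sigma_{x'}$. It follows that $T\mu_a(x)\prec T\mu_b(x)$.

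As $x'\to x$, both $T\mu_a(x)$ and $\mu_a(x')$ converge uniformly to $\mu_a(x)$, which is at positive distance from the cones. So they are homotopic in $\Sigma_{x'}$ for $x'$ near $x$. The same holds for $b$, and the claim follows.

Let $a\ne b$ and $d(ao,bo)\le R-2$. The points $x$ at which both $\mu_a(x)$ and $\mu_b(x)$ are defined form a convex set containing $ao$ and $bo$. By the claim, the order of the two arcs is the same at all these points. Write $a\prec b$ if $\mu_a(x)\prec\mu_b(x)$. Three pairwise comparable elements $a,b,c$ can all be compared at $x=ao$, so the relation is transitive. An element $g$ preserves or reverses the direction of the boundary lines according to $w(g)$, and so it does the same to $\prec$.

It remains to check periodicity. Lift $h:\Sigma_x\to\Sigma_x$ to the homeomorphism $\tilde h$ of $\widetilde\Sigma_x$ that preserves $\tilde\ell$. It translates $\tilde\ell$ forwards, and it acts properly discontinuously because $h$ does. Let $\gamma_a,\gamma_b$ be the lifts of $\mu_a(x),\mu_b(x)$ starting on $\tilde\ell$. For large $n$, the paths $\tilde h^{-n}\gamma_a$ and $\tilde h^n\gamma_a$ are disjoint from $\gamma_b$, and they start before and after it respectively. Thus $h^{-n}a\prec b\prec h^na$. This argument applies to $a=b$ as well.
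\end{proof}

\subsection{Passing to the limit}
We now have transitive comparisons of arbitrarily large range. A limit of them need not be periodic, so we first correct them by automorphisms of $\pi$.

\begin{lemma}\label{limit}
There is a periodic order on $\pi$ that makes it an ordered $\pi$-set.
\end{lemma}

\begin{proof}
Take transitive comparisons $<_j$ whose ranges tend to infinity, and put $\psi_j(g)=\lambda_j(1,g)$. By \eqref{lam} and \eqref{inv}, for fixed $a,b$ and large $j$,
\begin{equation}\label{quasi}
|\psi_j(ab)-\psi_j(a)-w(a)\psi_j(b)|\le1.
\end{equation}
Fix a finite presentation of $\pi$. Discarding some terms, we may assume that every $\psi_j$ is defined on the generators. Let $u_j$ be the cocycle on the free group with $u_j(s)=\lfloor\psi_j(s)\rfloor$ for each generator $s$. By \eqref{quasi} and induction on length, $u_j(W)-\psi_j(W)$ is bounded as $j\to\infty$, for each word $W$.

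Since $\psi_j(1)=0$ and $\psi_j(h)=1$, the values of $u_j$ on the relators and on a fixed word for $h$ are bounded. Pass to a subsequence on which these finitely many integers are constant, and renumber it. Then $v_j=u_j-u_1$ vanishes on the relators. As $w=1$ on the relators, it also vanishes on their normal closure. So $v_j$ is a cocycle on $\pi$, and $v_j(h)=0$.

The map $\theta_j(g)=h^{-v_j(g)}g$ is an automorphism of $\pi$. It fixes $h$, preserves $w$ and induces the identity on $\pi/\hh$. Replace $<_j$ by its pullback under $\theta_j$. This is a transitive comparison of the same range, and $\psi_j$ is replaced by $\psi_j-v_j$. So we may assume that $\psi_j(g)$ is bounded as $j\to\infty$, for each $g$.

These values lie in $\frac12\Z$. After passing to a diagonal subsequence, each $\psi_j(g)$ is eventually constant. Then so is each $\lambda_j(a,b)=w(a)\psi_j(a^{-1}b)$. Hence the comparisons converge to a linear order that makes $\pi$ an ordered $\pi$-set. It is periodic because the limits of the $\lambda_j(a,b)$ are finite.
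\end{proof}

\subsection{Construction of the foliation}
The passage from such an order to a foliation is well known \cite{EHN,BRW}. We give a version that covers nonorientable bases too.

\begin{proof}[Proof that (c) implies (d) when $X$ is a plane]
Order $\pi$ by Lemma \ref{limit}. Order $\pi\times\mathbb Q$ lexicographically, and let $g(a,t)=(ga,w(g)t)$. This ordered $\pi$-set is countable and dense and has no endpoints, so its Dedekind completion is a line. By periodicity, $h$ moves every point of this line forwards. We obtain an action of $\pi$ on $\R$ in which $g$ is increasing or decreasing according to $w(g)$. After a change of coordinate, $h(t)=t+1$.

Choose a smooth compactly supported $\chi\ge0$ on $X$ with $\sum_b\chi(b^{-1}x)=1$, where $b$ runs over representatives of $\pi/\hh$. For $t\in\R$ put
\[
f_t(x)=\sum_b\chi(b^{-1}x)\,\bigl(\sigma_b(x)+w(b)\,b^{-1}(t)\bigr).
\]
Replacing $b$ by $hb$ adds $1$ to $\sigma_b(x)$ and subtracts $1$ from $w(b)b^{-1}(t)$, so the terms do not depend on the representatives.

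Each $f_t$ is smooth, with derivatives depending continuously on $t$. For each $x$, the map $t\mapsto f_t(x)$ is an increasing homeomorphism of $\R$. So the graphs of the $f_t$ form a foliation of $\widetilde M$ transverse to the fibers. Substituting $gb$ for $b$ shows that $g$ takes the graph of $f_t$ to the graph of $f_{g(t)}$. The foliation therefore descends to a horizontal foliation of $M$.
\end{proof}

\begin{remark}
Condition (c) was used only for a sequence of circles with radii tending to infinity. So the obstruction is explicit. If $M$ is aspherical and has no horizontal foliation, then for every sufficiently large generic $R$, no knot whose shadow is the image of the circle of radius $R$ about $o$ is slice.
\end{remark}

\section{The spherical cases}

It remains to prove that (c) implies (d) when $M$ is covered by $S^2\times\R$ or by $S^3$.

In the first case $\pi/\hh$ is finite. The average of the forms $w(g)\,g^*dz$ over this group is a closed 1-form. It is positive on the fibers, and $\pi$ preserves it up to sign. Its kernel defines a horizontal foliation of $M$, so (d) holds.

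In the second case we show that (c) fails. Let $V$ be the preimage of a small disk in the base containing no cone point. Let $K\subset\partial V$ be a curve that projects bijectively to the boundary of the disk and represents a meridian plus $4|\pi|$ fibers. It is null-homotopic in $M$. Its shadow has no crossings, so every vertical homotopy of $K$ is an isotopy. It is therefore enough to show that a lift $\widetilde K\subset S^3$ is not slice.

Two regular fibers of a Seifert fibration of $S^3$ have nonzero linking number $l$. The knot $\widetilde K$ is the $(n,nl\pm1)$-cable of a regular fiber, where $n$ is $4|\pi|$ divided by the order of the fiber class in $\pi$. Thus $n$ is a positive multiple of $4$. A cable with even winding number has the same signature as its pattern \cite{Li}. Here the pattern is the nontrivial torus knot $T(n,nl\pm1)$, whose signature is nonzero. So $\widetilde K$ is not slice.

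Together with Sections \ref{suff} and \ref{nec}, this proves Theorem \ref{main}. \qed

\end{document}
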